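\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\jJ}{\mathcal{J}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{s}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cmp}{\mathsf{c}}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\DeclareMathOperator{\dist}{dist}
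\DeclareMathOperator{\DEXP}{EXP}
\DeclareMathOperator{\DGEO}{GEO}

\begin{document}

\title{A short proof of the first exit asymptotics of reaction-diffusion\\
equations with small multiplicative L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of H\"ogele's theorem on the first exit from a neighborhood
of a stable state for a scalar reaction-diffusion equation driven by multiplicative,
regularly varying L\'evy noise of small intensity. For every tail index $\al>0$ the
rescaled exit time is approximated by an explicit standard exponential variable in
the sense of exponential moments of all orders $\theta<1$. The exit locus is
approximated in $L^p$ for all $p<\al$. We show that, on one event of probability
close to one, the exit takes place exactly at the first jump of the noise that would
carry the stable state out of the domain. The main tools are Doob's $L^2$ inequality,
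Gronwall's lemma and union bounds. We also weaken the hypotheses on the dynamics and
correct the set of initial values in the original statement.
\end{abstract}

\noindent\textbf{Keywords:} first exit time; first exit locus; reaction-diffusion
equation; multiplicative L\'evy noise; regular variation; stochastic convolution.

\medskip
\noindent\textbf{Mathematics Subject Classification:} 60H15; 60G51; 60G55; 35K57.

\section{Introduction}

This article gives a new proof of the two main results of H\"ogele
\cite[Theorems 2.6 and 2.7]{Ho17}. They describe when and where the solution of
\[
dX^\e=(\Delta X^\e+f(X^\e))\,dt+G(X^\e,\e\,dL)
\]
leaves a domain $D\subseteq H_0^1(0,1)$ attracted to a stable state $\phi$, as
$\e\to0$. The L\'evy measure of $L$ is regularly varying with index $-\al<0$.

Under Gaussian noise, exit times are exponentially long and are studied by large
deviations \cite{FW98}. Under heavy-tailed noise they are of order $\e^{-\al}$, up to
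a slowly varying factor, because a single jump is enough to leave. Imkeller and
Pavlyukevich \cite{IP06} proved this on the line by separating the jumps of $L$ at a
threshold $\e^{-\rho}$. Their method was carried over to multiplicative noise in
$\RR^d$ in \cite{Pa11,HP14}. Debussche, H\"ogele and Imkeller \cite{DHI11,DHI13}
applied it to the Chafee-Infante equation with additive noise, using second moment
bounds and assuming $\al<2$. More recently, Wang and Rhee \cite{WR26} derived limit
laws for exit times and locations of recursions in $\RR^d$ from sample path large
deviations and an asymptotic regeneration argument.

The only proof we know for the equation above and all $\al>0$ is that of \cite{Ho17}.
It first obtains an exponential bound for the small jumps from a pathwise inequality
for stochastic convolutions \cite{SZ15}, a pathwise Burkholder-Davis-Gundy inequality
\cite{Si18} and a Campbell type estimate. Three lemmas transfer this bound to the
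nonlinear equation. The strong Markov property at the large jumps then expands the
exponential moment of the exit time into four series, whose terms have to be
controlled up to errors small compared with the exit probability per jump.

Our argument needs none of these inequalities and no such expansion. It rests on
three observations.
\begin{enumerate}
\item Second moments suffice for every $\al$. A convolution with small jumps can only
become large by crossing many levels in turn, and by Doob's inequality each crossing
costs a factor $\frac12$. The resulting bound holds over the whole time span of order
$\e^{-\al}$ at once.
\item If the noise is stopped at the exit time itself, then the solution lies in a
bounded invariant set. Gronwall's lemma on intervals of fixed length then shows, path
by path, that the exit time \emph{equals} the first time at which a jump would take
$\phi$ out of the domain.
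\item This equality is needed only with probability close to one. It implies an
exponential tail bound for the exit time, and H\"older's inequality then gives the
strong modes of convergence.
\end{enumerate}

Several ingredients are borrowed. The splitting of the noise is that of \cite{IP06}.
The choice $\rho>\frac12$ and the definition of reduced domains through orbits are as
in \cite{DHI11}. The limiting variables $\fS$ and $\fK$ were introduced in
\cite{Ho17}. The $L^2$ maximal inequality for convolutions goes back to Kotelenez
\cite{Ko82}, and the level crossing argument is the classical one of John and
Nirenberg \cite{JN61} and Hoffmann-J{\o}rgensen \cite{HJ74}. More general exponential
bounds for convolutions are proved by It\^o calculus in \cite{ZBL19}. We prove the
special case that we use. Our contribution is the way these pieces are put together,
and no result of \cite{Ho17} enters the proofs.

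One correction of the statement is unavoidable. As printed, the theorems of
\cite{Ho17} are uniform over all initial values in the set $D_2$ from which the
process exits. This fails in one of the examples given there, because a solution
started on $\partial D_2$ can leave at time zero. We prove the estimates uniformly on
the slightly smaller set $D_3$, which is the set appearing in
\cite[Proposition 4.3]{Ho17}. We also prove them on all of $D_2$, with an explicit
term for immediate exit.

Section~\ref{sec:setting} contains the setting, the theorems and two examples.
Section~\ref{sec:small} treats the small jumps. Section~\ref{sec:large} identifies
the exit time and proves the theorems. The appendix compares our hypotheses with
those of \cite{Ho17}.

\section{The setting and the main results}\label{sec:setting}

\paragraph{Notation:} Let $J=(0,1)$ and $H=H_0^1(J)$, with inner product
$\ip{x}{y}=\int_J\nabla x\,\nabla y\,d\zeta$, norm $\|\cdot\|$ and open balls
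$B_r(x)$. The functions $e_i(\zeta)=\sqrt2\sin(i\pi\zeta)/(i\pi)$, $i\ge1$, form an
orthonormal basis of $H$, and $\Delta e_i=-\omega_ie_i$ with $\omega_i=(i\pi)^2$.
The heat semigroup $S(t)=e^{t\Delta}$ thus satisfies $\|S(t)\|\le e^{-\pi^2t}$.

\subsection{The deterministic dynamics}

\paragraph{The unperturbed equation:} For $f\in\cC^2(\RR,\RR)$ let $u(t;x)$ solve
$\partial_tu=\Delta u+f(u)$ on $J$ with Dirichlet conditions and $u(0;x)=x\in H$.
We fix an equilibrium $\phi$ and a set $D\subseteq H$, and assume the following.
\begin{enumerate}
\item[(D.1)] \emph{The spectrum of $\Delta+f'(\phi)$ is negative.}
\item[(D.2)] \emph{$\limsup_{|r|\to\infty}f'(r)<\pi^2$.}
\item[(D.3)] \emph{$D$ is open and nonempty, $u(t;x)\to\phi$ as $t\to\infty$ for all
$x\in D$, and $u(t;\bar D)\subseteq D$ for all $t>0$.}
\end{enumerate}
The last inclusion holds whenever $\Delta+f$ points inward along a $\cC^1$ boundary;
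see the appendix. We use three textbook facts
(\cite[Chapters 3 and 5]{He81}, \cite[Chapter 4]{Ha88}).
\begin{enumerate}
\item[(F.1)] The map $u$ is a continuous semiflow on $H$. For $t>0$ the map
$u(t;\cdot)$ sends bounded sets to relatively compact sets, $u(t;x)\in\cC^3(\bar J)$,
and $u(\cdot\,;x)$ is differentiable in $H$ at $t$.
\item[(F.2)] The energy $\vV(x)=\frac12\|x\|^2-\int_J\int_0^{x(\zeta)}f(r)\,dr\,d\zeta$
is continuous, is bounded on bounded sets and has bounded sublevel sets. Unless $x$ is
an equilibrium, $\vV(u(t;x))<\vV(x)$ for $t>0$.
\item[(F.3)] There are $r_0,a_0,C_0>0$ such that
$\|u(t;x)-\phi\|\le C_0e^{-a_0t}\|x-\phi\|$ for $x\in B_{r_0}(\phi)$, $t\ge0$.
\end{enumerate}
Moreover, since $\sup_J|x|\le\|x\|$, the chain rule gives for each bounded subset of
$H$ a constant $K$ such that, for $x,y$ in this subset,
\begin{equation}\label{eq:flip}
f(x)-f(y)\in H\qquad\text{and}\qquad\|f(x)-f(y)\|\le K\|x-y\|.
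\end{equation}

\paragraph{The reduced domains:} Fix $R_0>\|\phi\|$. For $R\ge R_0$ let
$\uU^R=\{\vV\le\sup_{B_R(0)}\vV\}$ and
\[
O=\text{interior of }D\cap\uU^R,\qquad\Gamma=\bar D\cap\uU^R .
\]
The set $\Gamma$ is closed and bounded, and $D\cap B_R(0)\subseteq O\subseteq\Gamma$.
We measure the depth of a point, and of its orbit up to time $1$, by the continuous
functions
\[
d(x)=\dist(x,O^\cmp),\qquad\underline d(x)=\min_{0\le t\le1}d(u(t;x)).
\]
For $\delta>0$ we put
\[
D_2(\delta,R)=\{d\ge\delta\}=\{x\mid B_\delta(x)\subseteq D\cap\uU^R\},\qquad
D_3(\delta,R)=\{\underline d\ge2\delta\}.
\]
If $D_2(2\delta,R)$ is positively invariant, then $D_3(\delta,R)=D_2(2\delta,R)$.

\begin{lem}\label{lem:det}
We have $\phi\in O$, and the following hold.
\begin{enumerate}
\item[(i)] $u(t;\Gamma)\subseteq O$ for all $t>0$. In particular $\underline d>0$ on $O$.
\item[(ii)] $d_0:=\inf_{x\in\Gamma}d(u(1;x))>0$.
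\item[(iii)] There is $t_0\ge1$ with $\|u(t_0;x)-\phi\|\le\frac12\|x-\phi\|$ for all
$x\in\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
By (D.3) every point of $\bar D$ is attracted to $\phi$, and $\phi\in\bar D$. Hence
$\phi=u(1;\phi)\in D\cap B_R(0)\subseteq O$. No other point of $\Gamma$ is an
equilibrium, so (D.3) and (F.2) give (i).

The closure $Q$ of $u(\frac12;\Gamma)$ is a compact subset of $\Gamma$. Thus
$u(1;\Gamma)$ lies in the compact subset $u(\frac12;Q)$ of the open set $O$, which
gives (ii).

Finitely many of the open sets $\{x\mid u(t;x)\in B_{r_0}(\phi)\}$, $t>0$, cover $Q$.
By (F.3), $u(t;\cdot)\to\phi$ uniformly on $\Gamma$. Any $t_0\ge1$ with
$C_0e^{-a_0t_0}\le\frac12$ and $u(t_0;\Gamma)\subseteq B_{r_0/2}(\phi)$ satisfies (iii).
\end{proof}

\subsection{The perturbed equation}

Let $(\Omega,\fF,\PP,(\fF_t)_{t\ge0})$ satisfy the usual conditions. Let $N$ be an
$(\fF_t)$-Poisson random measure with intensity $dt\otimes\nu(dz)$, where $\nu$ is a
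measure on $H\setminus\{0\}$ with
\[
\kappa:=\int_H(1\wedge\|z\|^2)\,\nu(dz)<\infty .
\]
We write $\widetilde N$ for the compensated measure, $L$ for the associated pure jump
L\'evy process and $\Delta_tL$ for its jump at time $t$. For a measurable map
$G:H\times H\to H$ and $\e\in(0,1)$, the object of study is a c\`adl\`ag adapted mild
solution $X_t=X^\e(t;x)$ of
\begin{equation}\label{eq:spde}
dX_t=(\Delta X_t+f(X_t))\,dt+\int_{\|z\|\le1}G(X_{t-},\e z)\,\widetilde N(dt\,dz)
+\int_{\|z\|>1}G(X_{t-},\e z)\,N(dt\,dz),\qquad X_0=x .
\end{equation}
For the construction of solutions see \cite[Chapters 9 and 10]{PZ07}. Our proofs
apply to any such solution.

Given $\rho\in(0,1)$, a jump of $L$ is called \emph{large} if its norm exceeds
$\e^{-\rho}$. The large jumps $W_1,W_2,\dots$ occur at the times $T_1<T_2<\cdots$ of a
Poisson process of rate $\beta_\e=\nu(\|z\|>\e^{-\rho})$. We set $T_0=0$.

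\subsection{The hypotheses on the noise and the main results}

\paragraph{Hypotheses:} For Borel sets $U\subseteq H$ let
$\jJ^U=\{z\mid\phi+G(\phi,z)\in U\}$.
\begin{enumerate}
\item[(S.1)] \emph{There are a Lipschitz function $G_1:H\to[0,\infty)$ and $K_2>0$
such that, for all $x,y,z\in H$,}
\[
\|G(y,z)\|\le G_1(y)\|z\|,\qquad\|G(x,z)-G(y,z)\|\le K_2(1+\|z\|)\|x-y\|.
\]
\item[(S.2)] \emph{There are $\al>0$, a slowly varying function $\ell$ and a measure
$\mu$ such that, for every Borel set $A$ with $0\notin\bar A$,}
\[
\lim_{r\to\infty}\frac{\nu(rA)}{r^{-\al}\ell(r)}=\mu(A)<\infty .
\]
\item[(S.3)] \emph{The measure $m(U):=\mu(\jJ^U)$ satisfies $m(D^\cmp)>0$.}
\end{enumerate}
Put $\nu_\e(U)=\nu(\frac1\e\jJ^U)$ and define the exit rate $\la_\e=\nu_\e(D^\cmp)$.
If $\phi\notin\bar U$, then $\jJ^U$ is bounded away from $0$ by (S.1). Hence, as
$\e\to0$,
\begin{equation}\label{eq:rv}
\la_\e\sim\e^\al\ell(1/\e)\,m(D^\cmp),\qquad
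\frac{\nu_\e(U)}{\la_\e}\to\frac{m(U)}{m(D^\cmp)}<\infty\quad\text{if }\phi\notin\bar U .
\end{equation}
From now on $\e$ is small enough that $0<\la_\e\le1$.

\paragraph{The exit time:} For $x\in D_2(\e^\gamma,R)$ let
\[
\tau_x=\tau_x(\e,R)=\inf\{t>0\mid X^\e(t;x)\notin D_2(\e^\gamma,R)\}.
\]

\begin{thm}\label{thm:time}
Assume (D.1)--(D.3) and (S.1)--(S.3), and let $\gamma\in(0,\frac12)$. There are
$\DEXP(1)$-distributed random variables $\fS(\e)$ on $\Omega$ with the following
property. Let $c>0$, $\theta\in(0,1)$ and $n\in\NN$. For every sufficiently large $R$
there is $\e_0>0$ such that for all $\e\le\e_0$:
\begin{enumerate}
\item[(i)] for every $x\in D_3(\e^\gamma,R)$,
\[
\EE\big[e^{\theta|\la_\e\tau_x-\fS(\e)|}\big]\le1+c
\qquad\text{and}\qquad\big|\EE[(\la_\e\tau_x)^n]-n!\big|\le c\,;
\]
\item[(ii)] for every $x\in D_2(\e^\gamma,R)$,
\[
\EE\big[e^{\theta|\la_\e\tau_x-\fS(\e)|}\big]\le1+c+\frac{\theta}{1-\theta}\,\PP(\tau_x\le1)
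\qquad\text{and}\qquad\EE[(\la_\e\tau_x)^n]\le n!+c .
\]
\end{enumerate}
\end{thm}

For $n=1$, the infimum of $\EE[\tau_x]$ over $D_3(\e^\gamma,R)$ and its supremum over
$D_2(\e^\gamma,R)$ therefore lie in $[\frac{1-c}{\la_\e},\frac{1+c}{\la_\e}]$. By
\eqref{eq:rv} this is the polynomial growth of the mean exit time.

\paragraph{The exit locus:} The second result concerns the position at time $\tau_x$.

\begin{thm}\label{thm:locus}
Under the same assumptions let $\rho\in(0,1)$. For small $\e$ there are
$\DGEO(\la_\e/\beta_\e)$-distributed random variables $\fK(\e)$ on $\Omega$ with the
following property. Let $c>0$ and $p\in(0,\al)$. For every sufficiently large $R$ and
every Borel set $U$ with $m(\partial U)=0$ there is $\e_0>0$ such that, for all
$\e\le\e_0$ and $x\in D_3(\e^\gamma,R)$,
\begin{gather}
\EE\Big[\big\|X^\e(\tau_x;x)-\big(\phi+G(\phi,\e W_{\fK(\e)})\big)\big\|^p\Big]\le c,
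\label{eq:locusp}\\
\Big|\PP\big(X^\e(\tau_x;x)\in U\big)-\frac{m(U\cap D^\cmp)}{m(D^\cmp)}\Big|\le c .
\label{eq:locuslaw}
\end{gather}
For every $x\in D_2(\e^\gamma,R)$, estimate \eqref{eq:locusp} holds with the
expectation restricted to $\{\tau_x>1\}$, and \eqref{eq:locuslaw} holds with
$c+\PP(\tau_x\le1)$ in place of $c$.
\end{thm}

\begin{rem}[The initial values]\label{rem:initial}
In \cite{Ho17} the set $D_3$ arises by removing a second boundary layer from $D_2$,
and the reduced domains are taken to be positively invariant. That set is then
contained in our $D_3$. We do not need this invariance.

Part (ii) of Theorem~\ref{thm:time} covers every initial value at which the estimate
in (i) can be true. Indeed, suppose that
$\EE[e^{\theta|\la_\e\tau_x-\fS|}]\le1+c$ for some $\DEXP(1)$ variable $\fS$. Then
$\EE|\la_\e\tau_x-\fS|\le c/\theta$, and hence
\[
\PP(\tau_x\le1)\le\PP(\fS\le\la_\e+\sqrt c\,)+\PP(|\la_\e\tau_x-\fS|>\sqrt c\,)
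\le\la_\e+(1+\theta^{-1})\sqrt c .
\]
So smallness of $\PP(\tau_x\le1)$ is necessary, and by (ii) it is sufficient.
\end{rem}

\subsection{Examples}

Both examples are taken from \cite[Section 2.4]{Ho17}.

\subsubsection{The Chafee-Infante equation}

Let $f(r)=a(r-r^3)$ with $a>\pi^2$ and $a\ne(i\pi)^2$ for all $i\in\NN$. The stable
states $\pm\phi$ are the minimizers of $\vV$. Choose $b>\vV(\phi)$ below the energy of
all other equilibria, and let $D$ be the component of $\{\vV<b\}$ containing $\phi$.
The set $\{\vV\le b\}$ is covered by the disjoint open basins of $\pm\phi$, so the
connected set $\bar D$ lies in the basin of $\phi$. For $t>0$ the set $u(t;\bar D)$ is
a connected subset of $\{\vV<b\}$ containing $\phi$. Thus (D.3) holds. For
$\al$-stable noise and $G(x,z)=\|x\|z$ the theorems apply, with
$\la_\e=(\e\|\phi\|)^\al\,\nu(D^\cmp-\phi)$.

\subsubsection{The heat equation and immediate exit}

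Let $f=0$, $D=B_1(0)$, $R\ge1$ and $G(x,z)=z$. Then $D_2(\delta,R)$ and $D_3(\delta,R)$
are the closed balls of radii $1-\delta$ and $1-2\delta$. Take $L=L^1e_1$, where $L^1$
is symmetric $\al$-stable with $1<\al<2$, and start at
$x=(1-\e^\gamma)e_1\in D_2(\e^\gamma,R)$. Then $X_t=\xi_te_1$ with
\[
\xi_t-\xi_0=\e L^1_t-\pi^2\int_0^t\xi_s\,ds .
\]
As $t\to0$ the integral is $O(t)$, while $L^1_t$ has the law of $t^{1/\al}L^1_1$. Thus
$\PP(\xi_t>\xi_0)\to\frac12$, and $\tau_x=0$ almost surely by Blumenthal's zero-one
law. The exponential moment in Theorem~\ref{thm:time} then equals
$1+\frac{\theta}{1-\theta}$. So the extra term in (ii) can be neither dropped nor
reduced.

\section{Exponentially small deviations between large jumps}\label{sec:small}

\paragraph{Preliminaries and notation:} Fix $R\ge R_0$, $\gamma\in(0,\frac12)$ and
$\rho\in(\frac12,1-\gamma)$, and put
\[
r=\e^{1-\rho},\qquad k=\lceil(\ln\e)^2\rceil .
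\]
Then $kr=o(\e^\gamma)$, and $2^{-k}$ tends to zero faster than every power of $\e$.
We abbreviate $D_i=D_i(\e^\gamma,R)$.

Let $X$ be any solution of \eqref{eq:spde} whose initial value is an
$\fF_0$-measurable random element of $D_2$, and let $\tau$ be its exit time from
$D_2$. Since $D_2$ is a closed subset of $\Gamma$ and $X$ is c\`adl\`ag, $\tau$ is a
stopping time and
\begin{equation}\label{eq:tau}
X_t\in\Gamma\ \text{ for }t<\tau,\qquad X_{t-}\in\Gamma\ \text{ for }0<t\le\tau,\qquad
d(X_\tau)\le\e^\gamma\ \text{ if }\tau<\infty .
\end{equation}
The constants $C_1,C_2,C_3$ below depend neither on $\e$, nor on the solution, nor on
the probability space.

\subsection{A tail estimate for stochastic convolutions}

For a square integrable $H$-valued martingale $M$ we write $\langle M\rangle$ for the
predictable compensator of $\|M\|^2$.

\begin{lem}\label{lem:conv}
Let $M$ be a c\`adl\`ag square integrable martingale in $H$ with $M_0=0$. Then
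$\Psi_t=\int_0^tS(t-s)\,dM_s$ has a c\`adl\`ag version with the same jumps as $M$.
If, for some constant $a>0$, the jumps of $M$ have norm at most $a$ and
$\langle M\rangle_1\le a^2/32$, then
\[
\PP\Big(\sup_{t\le1}\|\Psi_t\|>2ja\Big)\le2^{-j}\qquad\text{for all }j\in\NN .
\]
\end{lem}

\begin{proof}
Integration by parts gives, for the coordinates with respect to $(e_i)$,
\begin{equation}\label{eq:coord}
\Psi^i_t=M^i_t-\int_0^t\omega_ie^{-\omega_i(t-s)}M^i_s\,ds .
\end{equation}
Thus $\sup_{t\le1}|\Psi^i_t|\le2\sup_{t\le1}|M^i_t|$, and Doob's inequality yields
\begin{equation}\label{eq:doob}
\EE\sup_{t\le1}\|\Psi_t\|^2\le\sum_i\EE\sup_{t\le1}|\Psi^i_t|^2\le16\,\EE\langle M\rangle_1 .
\end{equation}
The same bound holds on any bounded interval. So $\sum_i\Psi^ie_i$ almost surely
converges locally uniformly in time, which proves the first claim.

Let $\vartheta_0=0$ and $\vartheta_j=\inf\{t\mid\|\Psi_t\|>2ja\}$ for $j\ge1$. If
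$\vartheta_j$ is finite, then $2ja\le\|\Psi_{\vartheta_j}\|\le(2j+1)a$. Let $\Psi'$ be
the convolution of the martingale $M-M_{\cdot\wedge\vartheta_j}$. By \eqref{eq:coord},
\[
\Psi_t=S(t-\vartheta_j)\Psi_{\vartheta_j}+\Psi'_t\qquad\text{for }t\ge\vartheta_j .
\]
As $S$ is contractive, $\vartheta_{j+1}\le1$ forces $\sup_{t\le1}\|\Psi'_t\|\ge a$.
Chebyshev's inequality and \eqref{eq:doob} for $\Psi'$ give
\[
\PP(\vartheta_{j+1}\le1)\le\frac{16}{a^2}\,
\EE\big[\langle M\rangle_1-\langle M\rangle_{1\wedge\vartheta_j}\big]
\le\frac12\,\PP(\vartheta_j\le1).
\]
Hence $\PP(\vartheta_j\le1)\le2^{-j}$.
\end{proof}

The contribution of the small jumps to \eqref{eq:spde}, stopped at $\tau$, is
\[
Z_t=\int_0^tS(t-s)\,dM_s+\int_0^tS(t-s)\,b_s\,ds,
\]
where
\[
M_t=\int_0^{t\wedge\tau}\!\!\int_{\|z\|\le\e^{-\rho}}G(X_{s-},\e z)\,\widetilde N(ds\,dz),
\qquad b_s=\ind\{s\le\tau\}\int_{1<\|z\|\le\e^{-\rho}}G(X_{s-},\e z)\,\nu(dz).
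\]

\begin{prop}\label{prop:Z}
There is $C_1$ such that, for all $t_*>0$, the event
$\eE(t_*)=\{\sup_{t\le t_*}\|Z_t\|\le C_1kr\}$ satisfies
$\PP(\eE(t_*)^\cmp)\le\lceil t_*\rceil\,2^{-k}$.
\end{prop}

\begin{proof}
Let $g=\sup_\Gamma G_1$. For $s\le\tau$ and $\|z\|\le\e^{-\rho}$, Hypothesis (S.1) and
\eqref{eq:tau} give
\[
\|G(X_{s-},\e z)\|\le g\|\e z\|\le gr\,(1\wedge\|z\|).
\]
Therefore $\|b_s\|\le\kappa gr$, and the second term of $Z_t$ has norm at most
$\kappa gr$. Also, the jumps of $M$ have norm at most $gr$, and
$\langle M\rangle_{n+1}-\langle M\rangle_n\le\kappa g^2r^2$.

Apply Lemma~\ref{lem:conv} with $a=gr(1+\sqrt{32\kappa})$ and $j=k$ to the martingales
$M_{n+\cdot}-M_n$, $0\le n<\lceil t_*\rceil$. Outside an event of probability at most
$\lceil t_*\rceil2^{-k}$, the convolution $\Psi$ of $M$ satisfies
\[
\|\Psi_t\|\le e^{-\pi^2(t-n)}\|\Psi_n\|+2ka\qquad\text{for }t\in[n,n+1]
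\]
and all these $n$. By induction $\|\Psi_n\|\le4ka$, and so $\|\Psi_t\|\le6ka$ on
$[0,t_*]$.
\end{proof}

\subsection{The deviations from the deterministic flow}

\begin{lem}\label{lem:path}
There are $C_2,C_3$ such that, for small $\e$, the following holds almost surely on
$\eE(t_*)$ for all $0\le s\le t\le\tau\wedge t_*$.
\begin{enumerate}
\item[(i)] If $t-s\le t_0$ and there is no large jump in $(s,t]$, then for all
$y\in\Gamma$
\[
\|X_t-u(t-s;y)\|\le C_2\big(\|X_s-y\|+kr\big).
\]
\item[(ii)] If $t-s=kt_0$ and there is no large jump in $(s,t)$, then
$\|X_{t-}-\phi\|\le C_3kr$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq:coord}, stopping the integrator at $\tau$ does not change a
convolution on $[0,\tau]$. The mild forms of the two equations thus give
\[
X_t-u(t-s;y)=S(t-s)(X_s-y)+\int_s^tS(t-v)\big(f(X_v)-f(u(v-s;y))\big)\,dv+Z_t-S(t-s)Z_s .
\]
For $v<t$ both arguments of $f$ lie in $\Gamma$, by \eqref{eq:tau} and
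Lemma~\ref{lem:det}(i). Let $K$ be the constant of \eqref{eq:flip} for $\Gamma$.
Gronwall's lemma bounds the left side by $e^{Kt_0}(\|X_s-y\|+2C_1kr)$.

(ii) Let $s_i=s+it_0$ for $0\le i\le k$. Part (i) with $y=X_{s_i}$ and
Lemma~\ref{lem:det}(iii) give
\[
\|X_{s_{i+1}}-\phi\|\le\tfrac12\|X_{s_i}-\phi\|+C_2kr\qquad\text{for }0\le i<k .
\]
In the last step we approach $s_k=t$ from below and read $X_{t-}$ for $X_{s_k}$.
Hence $\|X_{t-}-\phi\|\le2^{-k}\operatorname{diam}\Gamma+2C_2kr$, and $2^{-k}\le r$ for
small $\e$.
\end{proof}

\section{The exit by a single large jump}\label{sec:large}

\subsection{The models for the exit time and the exit locus}

Let $w_t=\phi+G(\phi,\e\Delta_tL)$. This is the point to which the jump at time $t$
would move a solution sitting at $\phi$. Define
\[
\si=\inf\{t>0\mid w_t\notin D\},\qquad\si_R=\inf\{t>0\mid w_t\notin O\}\le\si,\qquad
\fS(\e)=\la_\e\si .
\]
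If $\phi\notin\bar U$, the times $t$ with $w_t\in U$ form a Poisson process of rate
$\nu_\e(U)$, and disjoint sets $U$ give independent processes. Therefore $\fS(\e)$ is
$\DEXP(1)$-distributed and $w_\si$ has the law $\nu_\e(\,\cdot\cap D^\cmp)/\la_\e$.
Moreover, by \eqref{eq:rv},
\begin{equation}\label{eq:eta}
\lim_{\e\to0}\PP(\si_R\ne\si)=\lim_{\e\to0}\frac{\nu_\e(D\setminus O)}{\nu_\e(O^\cmp)}
\le\frac{m(D\setminus B_R(0))}{m(D^\cmp)}=:\eta(R),
\qquad\lim_{R\to\infty}\eta(R)=0 .
\end{equation}

If $w_t\notin O$, then $G_1(\phi)\|\e\Delta_tL\|\ge d(\phi)>0$. For any $\rho\in(0,1)$
and small $\e$, all such jumps are therefore large. Consequently
\[
\fK(\e)=\min\{j\ge1\mid w_{T_j}\notin D\}
\]
is $\DGEO(\la_\e/\beta_\e)$-distributed, $\si=T_{\fK(\e)}$, and
$\phi+G(\phi,\e W_{\fK(\e)})=w_\si$. As $w_\si$ does not depend on $\rho$, we may keep
the value of $\rho$ fixed in Section~\ref{sec:small}.

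\subsection{The exit event}

\begin{prop}\label{prop:exit}
Let $E=\{\tau=\si_R,\ \|X_\tau-w_{\si_R}\|\le\e^\gamma\}$. For fixed $R\ge R_0$ and
$\e\to0$:
\begin{enumerate}
\item[(a)] $\PP(\{\tau>1\}\setminus E)\to0$, uniformly over all solutions started in $D_2$;
\item[(b)] $\PP(\tau\le1)\to0$, uniformly over all solutions started in $D_3$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: The good event.} Fix $A\ge1$ and $\delta\in(0,d(\phi))$, and put
$t_*=A/\la_\e$. Consider the following conditions.
\begin{enumerate}
\item[(1)] $\si_R\le t_*$, and $\eE(t_*)$ occurs.
\item[(2)] $T_j-T_{j-1}>kt_0$ for all $j\ge1$ with $T_j\le t_*$.
\item[(3)] No large jump with $T_j\le t_*$ satisfies $\|\e W_j\|>1/\delta$ or
$0<\underline d(w_{T_j})\le\delta$.
\end{enumerate}
By (S.2) we have $t_*=\e^{-\al+o(1)}$ and $\beta_\e\le\e^{\al\rho+o(1)}$.
Condition (1) fails with probability at most
$e^{-A}+\lceil t_*\rceil2^{-k}=e^{-A}+o(1)$.

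For (2), count the large jumps in $[0,kt_0]$ and the pairs of large jumps in $[0,t_*]$
at distance at most $kt_0$. Their expected number is at most
$\beta_\e kt_0+\beta_\e^2t_*kt_0$. This tends to $0$ because $2\rho>1$.

The set $\{0<\underline d\le\delta\}$ is bounded away from $\phi$, since $\underline d$
is continuous and $\underline d(\phi)=d(\phi)>\delta$. The expected number of jumps
excluded in (3) is at most
\[
t_*\big(\nu(\|\e z\|>1/\delta)+\nu_\e(0<\underline d\le\delta)\big)
\ \xrightarrow[\e\to0]{}\
\frac{A}{m(D^\cmp)}\big(\mu(\|z\|>1/\delta)+m(0<\underline d\le\delta)\big).
\]
The limit tends to $0$ with $\delta$, because both sets decrease to the empty set.

Choosing first $A$ large and then $\delta$ small, we make the probability of (1)--(3)
as close to $1$ as we wish for all small $\e$. It remains to show that, for fixed $A$
and $\delta$ and small $\e$, conditions (1)--(3) imply the asserted behavior. The
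terms $o(\e^\gamma)$ below are deterministic and do not depend on the solution.

\medskip\noindent
\textbf{Step 2: Large jumps land where the model predicts.} Let
$T_j\le\tau\wedge t_*$ with $j\ge1$. By (2) and Lemma~\ref{lem:path}(ii),
$\|X_{T_j-}-\phi\|\le C_3kr$. Since $X_{T_j}=X_{T_j-}+G(X_{T_j-},\e W_j)$, Hypothesis
(S.1) and (3) give
\begin{equation}\label{eq:land}
\|X_{T_j}-w_{T_j}\|\le\big(1+K_2(1+1/\delta)\big)C_3kr=o(\e^\gamma).
\end{equation}
Suppose that $\tau\ge\si_R$. Then \eqref{eq:land} applies to the large jump at $\si_R$.
As $d(w_{\si_R})=0$, we get $d(X_{\si_R})<\e^\gamma$. Hence $\tau=\si_R$, and $E$ occurs.

\medskip\noindent
\textbf{Step 3: There is no earlier exit.} Suppose that $1<\tau<\si_R$. We apply
Lemma~\ref{lem:path}(i) with $t=\tau$ in one of two ways.

If $(\tau-1,\tau]$ contains no large jump, take $s=\tau-1$ and $y=X_s$. By
Lemma~\ref{lem:det}(ii),
\[
d(X_\tau)\ge d(u(1;y))-o(\e^\gamma)\ge d_0-o(\e^\gamma).
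\]
Otherwise let $s=T_j$ be the last large jump time in $(\tau-1,\tau]$, and take
$y=w_{T_j}$. Since $T_j<\si_R$, we have $y\in O$. So $\underline d(y)>0$ by
Lemma~\ref{lem:det}(i), and then $\underline d(y)>\delta$ by (3). Using
\eqref{eq:land} we obtain
\[
d(X_\tau)\ge d(u(\tau-s;y))-o(\e^\gamma)\ge\delta-o(\e^\gamma).
\]
For small $\e$ both cases contradict the bound $d(X_\tau)\le\e^\gamma$ of
\eqref{eq:tau}. Together with Step 2 this proves (a).

Finally suppose that $X_0\in D_3$ and $\tau\le1$. By (2) there is no large jump in
$[0,1]$. Lemma~\ref{lem:path}(i) with $s=0$ and $y=X_0$ gives
$d(X_\tau)\ge2\e^\gamma-o(\e^\gamma)$, which again contradicts \eqref{eq:tau}. This
proves (b).
\end{proof}

\subsection{Proof of Theorems \ref{thm:time} and \ref{thm:locus}}

We write $\la=\la_\e$, $\fS=\fS(\e)$ and $\tau=\tau_x$. All bounds are uniform in
$x\in D_2$, and hold once $\e$ is below a threshold that may depend on $R$.

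\begin{proof}[Proof of Theorem \ref{thm:time}]
Fix $\theta<\theta_1<\theta_2<1$. On $E$ we have $\tau\le\si$. Since $1/\la\ge1$,
Proposition~\ref{prop:exit}(a) shows that every solution started in $D_2$ satisfies
\[
\PP(\la\tau>1)\le\PP(\fS>1)+o(1)\le e^{-\theta_2}.
\]
Conditionally on $\{\la\tau>j\}$, the process $X_{j/\la+\cdot}$ is again such a
solution, for the shifted noise and filtration. Hence
$\PP(\la\tau>j)\le e^{-\theta_2j}$ for all integers $j\ge0$. The same bound holds for
$\fS$. So $V=\max(\la\tau,\fS)$ satisfies
\begin{equation}\label{eq:ui}
\EE\big[e^{\theta_1V}\big]\le2\sum_{j\ge0}e^{\theta_1(j+1)-\theta_2j}=:C_\theta ,
\end{equation}
and $C_\theta$ does not depend on $R$.

Let $F=\{\tau>1,\ \tau\ne\si\}$. Proposition~\ref{prop:exit}(a) and \eqref{eq:eta} give
$\PP(F)\le\eta(R)+o(1)$. We split the exponential moment over three events.
\begin{itemize}
\item On $\{\tau>1\}\setminus F$ we have $\la\tau=\fS$.
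\item On $F$ we use $|\la\tau-\fS|\le V$, \eqref{eq:ui} and H\"older's inequality.
\item On $\{\tau\le1\}$ we use $|\la\tau-\fS|\le\la\si'$, where
$\si'=\inf\{t>1\mid w_t\notin D\}$. The variable $\la(\si'-1)$ is $\DEXP(1)$-distributed
and independent of $\fF_1$.
\end{itemize}
The result is
\[
\EE\big[e^{\theta|\la\tau-\fS|}\big]\le\PP(\tau>1)
+C_\theta^{\theta/\theta_1}\,\PP(F)^{1-\theta/\theta_1}
+\frac{e^{\theta\la}}{1-\theta}\,\PP(\tau\le1).
\]
For the moments, $\EE[\fS^n]=n!$ and the Cauchy-Schwarz inequality give
\[
-\big(\EE[V^{2n}]\,\PP(\tau\ne\si)\big)^{1/2}\le\EE[(\la\tau)^n]-n!
\le\la^n+\big(\EE[V^{2n}]\,\PP(F)\big)^{1/2}.
\]
By \eqref{eq:ui}, $\EE[V^{2n}]$ is bounded independently of $R$. Taking first $R$ large
and then $\e$ small proves (ii). Part (i) follows as well, because
$\PP(\tau\ne\si)\le\PP(F)+\PP(\tau\le1)$ and $\PP(\tau\le1)\to0$ uniformly on $D_3$ by
Proposition~\ref{prop:exit}(b).
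\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:locus}]
Fix $q\in(p,\al)$. Karamata's theorem \cite[Proposition 1.5.10]{BGT87} states that
$\int_b^\infty t^{q-\al-1}\ell(t)\,dt\sim b^{q-\al}\ell(b)/(\al-q)$ as $b\to\infty$.
With (S.2) and \eqref{eq:rv} it gives
$\int_{\|\e z\|>1}\|\e z\|^q\,\nu(dz)=O(\la)$.

Let $\vartheta$ be one of the stopping times $\tau$, $\si_R$, $\si$. By \eqref{eq:ui},
$\la\,\EE[\vartheta]$ is bounded independently of $R$. The compensation formula yields
\[
\EE\|\e\Delta_\vartheta L\|^q
\le1+\EE\sum_{t\le\vartheta}\|\e\Delta_tL\|^q\,\ind\{\|\e\Delta_tL\|>1\}
=1+\EE[\vartheta]\int_{\|\e z\|>1}\|\e z\|^q\,\nu(dz)\le C,
\]
with $C$ independent of $R$. By (S.1) and \eqref{eq:tau},
\[
\|w_\vartheta\|\le\|\phi\|+G_1(\phi)\|\e\Delta_\vartheta L\|,\qquad
\|X_\tau\|\le\sup_{y\in\Gamma}\big(\|y\|+G_1(y)\|\e\Delta_\tau L\|\big).
\]
So the $q$-th moments of $w_\si$ and $w_{\si_R}$ are bounded independently of $R$, and
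that of $X_\tau$ is bounded for each fixed $R$. H\"older's inequality gives
\begin{align*}
\EE\|w_{\si_R}-w_\si\|^p&\le C'\,\PP(\si_R\ne\si)^{1-p/q},\\
\EE\big[\|X_\tau-w_{\si_R}\|^p\,\ind\{\tau>1\}\big]
&\le\e^{\gamma p}+C_R\,\PP(\{\tau>1\}\setminus E)^{1-p/q},\\
\EE\big[\|X_\tau-w_{\si_R}\|^p\,\ind\{\tau\le1\}\big]&\le C_R\,\PP(\tau\le1)^{1-p/q},
\end{align*}
where $C'$ does not depend on $R$. By \eqref{eq:eta} the first line is small for large
$R$ and small $\e$. For fixed $R$, Proposition~\ref{prop:exit} shows that the second
line tends to $0$ uniformly on $D_2$, and the third uniformly on $D_3$. This proves
\eqref{eq:locusp} and its version on $D_2$.

For $\delta>0$ let $U_\delta=\{y\mid\dist(y,\partial U)\le\delta\}$, and let
$\e^\gamma\le\delta$. On $E\cap\{\si_R=\si\}$ we have $\|X_\tau-w_\si\|\le\delta$. If
exactly one of these two points lies in $U$, then the segment joining them meets
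$\partial U$, and so $w_\si\in U_\delta$. Therefore
\[
\Big|\PP(X_\tau\in U)-\frac{\nu_\e(U\cap D^\cmp)}{\la}\Big|
\le\PP(\tau\le1)+\PP(\{\tau>1\}\setminus E)+\PP(\si_R\ne\si)
+\frac{\nu_\e(U_\delta\cap D^\cmp)}{\la}.
\]
As $\e\to0$, the last three terms add up to at most
$\eta(R)+m(U_\delta\cap D^\cmp)/m(D^\cmp)+o(1)$. As $\delta\to0$, we have
$m(U_\delta\cap D^\cmp)\to m(\partial U\cap D^\cmp)=0$. Choose $R$ with $\eta(R)<c/2$,
then $\delta$, and then $\e_0$. By \eqref{eq:rv} we obtain \eqref{eq:locuslaw} with
$c+\PP(\tau\le1)$ on the right. Proposition~\ref{prop:exit}(b) removes the extra term
on $D_3$.
\end{proof}

\section{Appendix}

This appendix relates our hypotheses to those of \cite{Ho17}. The proofs above do not
depend on it.

\subsection{The hypotheses on the dynamics}

In \cite{Ho17} the set $D$ is the union of its reductions, hence open. It lies in the
basin of $\phi$ and has a $\cC^1$ boundary with inner unit normal $n$, and it is
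assumed that
\begin{equation}\label{eq:inward}
\ip{n(v)}{\Delta v+f(v)}\ge\kappa_1\|\Delta v+f(v)\|>0
\qquad\text{for }v\in\partial D\cap\cC^3(\bar J),
\end{equation}
with a constant $\kappa_1>0$.

Mere positivity of the left side of \eqref{eq:inward} implies (D.3). Indeed, if
$u(t;x)\in\partial D$ for some $t>0$, then by (F.1) the orbit crosses $\partial D$
transversally inward at time $t$. So it lies outside $\bar D$ just before $t$.
Applied to the first time at which an orbit leaves $D$, this shows that $D$ is
positively invariant. By continuity so is $\bar D$. Applied once more, it shows that
an orbit in $\bar D$ cannot meet $\partial D$ at a positive time.

The uniformity in \eqref{eq:inward} has to be dropped, because no nonempty $\cC^1$
boundary in $H$ has this property. To see this, write a piece of $\partial D$ as a
graph in a transversal direction $e_j$. Starting from a finite sum $v$ of basis
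vectors near this piece, we obtain for large $i$ boundary points
$v_i=v+e_i/i+s_ie_j$ with $(s_i)$ convergent. Then $n(v_i)$ converges in norm, while
$\Delta v_i+f(v_i)=-\pi^2i\,e_i+O(1)$. So the normalized field tends weakly to $0$,
which contradicts \eqref{eq:inward}. In contrast, (D.3) holds in both of our examples.

Of the Morse-Smale property assumed in \cite{Ho17} we retain only the hyperbolicity of
$\phi$. Together with (D.3) it implies (D.1). Indeed, $\phi\in D$ by the first lines of
the proof of Lemma~\ref{lem:det}. An unstable direction would thus produce a
nonconstant orbit tending to $\phi$ in both time directions, and (F.2) excludes this.

\subsection{The hypotheses on the noise}

Our Lipschitz condition on $G$ is weaker than that of \cite{Ho17} by the factor
$1+\|z\|$, and it admits the coefficient $G(x,z)=\|x\|z$. Hypothesis (S.3) is the
nondegeneracy that the statements of \cite{Ho17} require, since they divide by
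$m(D^\cmp)$. Hypothesis (S.4) of \cite{Ho17}, on the mass of boundary layers, is not
needed.

Hypothesis (S.2) is regular variation in the form spelled out in \cite{Ho17}. The usual
definition \cite{HL06} asks for convergence only on sets with $\mu(\partial A)=0$. Our
proofs also work under that definition, provided that $G(\phi,\cdot)$ is continuous and
$m(\partial D)=0$. One takes $R$ with $m(\partial\uU^R)=0$, which excludes only
countably many energy levels, and chooses the parameters $\delta$ of
Section~\ref{sec:large} outside a countable set. Every set on which a limit is taken in
(S.2) or \eqref{eq:rv} is then a continuity set of the limit measure.

\end{document}
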